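\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{\it Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\def\SL{\mathrm{SL}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\Hom{\mathrm{Hom}}
\def\Ext{\mathrm{Ext}}
\def\GK{\mathrm{GKdim}\,}
\def\RG{\mathrm{R}\Gamma}

\title[Skein Algebras are Auslander--Gorenstein]{Skein Algebras of Closed Surfaces are Auslander--Gorenstein of Infinite Global Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be the Kauffman bracket skein algebra of a closed oriented surface of genus at least two, over any field and at any nonzero value of the parameter. We prove that $S$ is Auslander--Gorenstein and Cohen--Macaulay, with trivial Nakayama automorphism. It follows that at a complex root of unity $S$ is a free, symmetric Frobenius algebra over every Noether normalization of its center. We also prove that, unlike the skein algebra of the torus, $S$ has infinite global dimension at every value of the parameter, including generic ones.
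\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a closed connected oriented surface of genus $g$, let $\Bbbk$ be a field, and let $A\in\Bbbk^\times$. The {\it Kauffman bracket skein algebra} $S=S_A(\Sigma)$ is spanned by isotopy classes of framed links in $\Sigma\times[0,1]$, subject to two relations: a crossing equals $A$ times one smoothing plus $A^{-1}$ times the other, and a trivial circle equals $-A^2-A^{-2}$. Links are multiplied by stacking, and the multicurves on $\Sigma$ form a basis. For $\Bbbk=\C$ and $A=-1$ this is the coordinate ring of the $\SL_2(\C)$--character variety of $\Sigma$ (see \cite{Bu,PS1}), and the other values of $A$ quantize that variety.

These algebras act on the skein modules of $3$--manifolds and on the state spaces of quantum field theories, and their ring theory has received much attention. They are Noetherian domains \cite{PS2}. At complex roots of unity they are finite over their centers \cite{FKL}, and their Azumaya loci are studied in \cite{GJS,KK}.

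In this paper we determine whether $S$ is regular and whether it is Gorenstein. To our knowledge both questions were open for noncommutative $S$ in every genus $g\geqslant2$. The character variety is singular, but quantization can remove singularities: for the torus, the generic skein algebra is hereditary (Example \ref{torus}). We show that this never happens in higher genus, and that nevertheless $S$ is always its own dualizing module.

We recall the noncommutative forms of these properties. The {\it grade} $j(M)$ of a nonzero finitely generated module over a Noetherian algebra $S$ is the least $i$ with $\Ext^i_S(M,S)\neq0$. The algebra is {\it Auslander--Gorenstein} if it has finite injective dimension on both sides and, for all such left or right modules $M$, every nonzero submodule of $\Ext^i_S(M,S)$ has grade at least $i$. It is {\it Auslander regular} if its global dimension is finite as well. It is {\it Cohen--Macaulay} if $j(M)+\GK M=\GK S$ for all $M$. The canonical module is replaced by the rigid dualizing complex of \cite{VdB}. When this complex is a shift of the bimodule $S^\nu$, obtained by twisting one side by an automorphism $\nu$, one calls $\nu$ the {\it Nakayama automorphism}.

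Our main result is the following.

\begin{theorem}\label{main}
Let $g\geqslant 2$, let $\Bbbk$ be any field, and let $A\in\Bbbk^\times$. Then $S=S_A(\Sigma)$ is Auslander--Gorenstein and Cohen--Macaulay, and its rigid dualizing complex is $S[6g-6]$. The global dimension of $S$ is infinite.
\end{theorem}

The closest earlier results are commutative. Lawton and Manon \cite{LM} proved that character varieties of free groups are Gorenstein, by combining toric degenerations along trivalent graphs with Stanley's Hilbert series criterion \cite{St}. For related results on log Calabi--Yau compactifications see \cite{Wh,Su}. For a surface with boundary, an ideal triangulation degenerates the skein algebra to a twist of the Gorenstein semigroup algebra of \cite{LM}. A closed surface has no such triangulation. We use instead a reducible degeneration supported on the space of measured laminations, and apply Stanley's argument to its total space. In the commutative case, a degeneration supported on that space appears in \cite{AFF}.

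The statement on global dimension is proved in Section \ref{gldim-sec}. Section \ref{gor-sec} develops the criterion that we use for the Gorenstein property, Section \ref{deg-sec} constructs the degeneration, and Section \ref{proof-sec} completes the proof. There we also show that at roots of unity $S$ is a symmetric Frobenius algebra over a polynomial subalgebra of its center (Corollary \ref{frob}). Frobenius structures on skein algebras were previously obtained after localization; see \cite{AF,FKL2}.

\section{Global dimension}\label{gldim-sec}

From now on $g\geqslant2$. We embed $S$ in an algebra of difference operators whose global dimension is at most that of $S$, and find a module with no finite resolution there.

\subsection{Dehn--Thurston coordinates}

Fix a connected trivalent graph $\Gamma$ with first Betti number $g$ and with no loops or bridges; for instance, double every second edge of a cycle of length $2g-2$. Let $V$ and $E$ be its sets of vertices and edges. We view $\Sigma$ as the boundary of the handlebody obtained by thickening $\Gamma$. The meridians $c_e$ of the edges form a pants decomposition, and we cut $\Sigma$ into an annulus for each edge and a pair of pants for each vertex. Put
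\[
\Lambda=\{m\in\Z^E\mid\text{the three coordinates at each vertex have even sum}\}.
\]
We compare elements of $\Lambda$ coordinatewise. The group $W=\{\pm1\}^E$ acts on $\Lambda$, and $|m|$ denotes the nonnegative element of the orbit of $m$.

In a pair of pants with boundary circles $1,2,3$, choose essential arcs $\alpha_{ik}$ joining circle $i$ to circle $k$, so that each of the four triples
\[
\{\alpha_{12},\alpha_{13},\alpha_{23}\},\quad \{\alpha_{11},\alpha_{12},\alpha_{13}\},\quad \{\alpha_{22},\alpha_{12},\alpha_{23}\},\quad \{\alpha_{33},\alpha_{13},\alpha_{23}\}
\]
consists of disjoint arcs. In each annulus choose a segment joining the two boundary circles, away from the ends of these arcs.

Let $0\leqslant n\in\Lambda$, and let $j\in\Z^E$ satisfy $j_e\geqslant0$ whenever $n_e=0$. In each pair of pants there is a unique system of parallel copies of arcs from one triple with $n_e$ ends on the circle of each edge $e$. Join these ends across the annulus of $e$ by disjoint arcs having total algebraic intersection $j_e$ with the chosen segment. If $n_e=0$, insert $j_e$ copies of $c_e$ instead. Call the result $\gamma(n,j)$. By the Dehn--Thurston theorem \cite{PH}, every multicurve is obtained exactly once, and $n_e$ is its geometric intersection number with $c_e$.

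We say that $n$ and $n'$ are {\it compatible} if, in each pair of pants, their arcs belong to a common triple.

\begin{lemma}\label{product}
The product $\gamma(n,j)\gamma(n',j')$ is a combination of multicurves $\gamma(n'',j'')$ with $n''\leqslant n+n'$. If $n$ and $n'$ are compatible, the terms with $n''=n+n'$ are computed edge by edge as follows.
\begin{enumerate}
\item If $n_e,n'_e$ are both positive or both zero, the twists add, and the coefficient is a power of $A$.
\item If exactly one of them is zero, each copy of $c_e$ produces two terms, in which the twist changes by $+1$ and by $-1$. Both coefficients are powers of $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
The product has a diagram meeting $c_e$ in $n_e+n'_e$ points, which proves the first claim. For compatible $n,n'$, all crossings can be placed in the annuli. A smoothing in which a strand turns back inside the annulus of $e$ has $n''_e<n_e+n'_e$. If both numbers are positive, the diagram in the annulus is a braid, and exactly one smoothing has no turnback. If a copy of $c_e$ crosses a nonempty family of through strands, exactly two smoothings have no turnback: all crossings turn left, or all turn right.
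\end{proof}

Let $C=\Bbbk[c_e\mid e\in E]\subset S$. By Lemma \ref{product} and induction on $n$, the left $C$--module $S$ is free on the multicurves
\begin{equation}\label{basis}
\gamma(n,j)\quad\text{with } j_e\in\{0,1\}\text{ if }n_e>0,\quad j_e=0\text{ if }n_e=0.
\end{equation}
All of this holds equally over $\Z[A^{\pm1}]$.

\subsection{Difference operators}

The realization of curves by difference operators is known; see \cite{MP,DS}, and see \cite{AS} for its relation with Coulomb branches. We need to know exactly which algebra these operators generate after localization, so we give the details.

Set
\[
L=\Bbbk[t_e^{\pm1}\mid e\in E]\big[(A^{4i}t_e^2-1)^{-1}\mid e\in E,\ i\in\Z\big].
\]
A vertex with edges $1,2,3$ determines eight linear forms $\phi(m)=\frac12(\epsilon_1m_1+\epsilon_2m_2+\epsilon_3m_3)$, with $\epsilon_i=\pm1$. They take integer values on $\Lambda$. For each of them put
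\[
z_\phi=A^{-2}t_1^{\epsilon_1}t_2^{\epsilon_2}t_3^{\epsilon_3}.
\]
Let $\Phi$ be the disjoint union, over all vertices, of the four forms with at most one minus sign. For $m,m'\in\Lambda$ define
\begin{equation}\label{constants}
\Delta_{m,m'}=\prod_{\phi\in\Phi}\prod_i\,(A^{4i}z_\phi-1),
\end{equation}
where $i$ runs over the integers for which the path $0\to\phi(m)\to\phi(m+m')$ covers the interval $[i-1,i]$ twice. Since $z_{-\phi}=A^{-4}z_\phi^{-1}$, replacing any $\phi$ by $-\phi$ changes $\Delta_{m,m'}$ only by a unit.

For the next lemma we work over $\Z[A^{\pm1}]$ in place of $\Bbbk$, and we let $\tilde L$ be obtained from $L$ by adjoining elements $s_e$ with $t_e=A^2s_e^2$. Over $\Q(A)$, the skein module of the handlebody has a basis $v_a$ indexed by the admissible colorings $a$ of $\Gamma$; see \cite{KL,MV}. Let $s_ev_a=A^{a_e}v_a$ and $T_mv_a=v_{a+m}$. We only use colorings far from the boundary of the cone of admissible colorings. An operator $\sum T_m\lambda_m$ with $\lambda_m\in\tilde L$ is determined by its values on these.

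Write $\{x\}=A^{2x}-A^{-2x}$. To the four forms in $\Phi$ at a vertex we attach the quantities $x_\phi$ given by
\[
\tfrac12(a_1+a_2+a_3)+1,\quad \tfrac12(a_2+a_3-a_1),\quad \tfrac12(a_1+a_3-a_2),\quad \tfrac12(a_1+a_2-a_3).
\]
Then $z_\phi=A^{4x_\phi}$, and the shift $m$ adds $\phi(m)$ to $x_\phi$. The brackets $\{a_e+i\}$ are units of $\tilde L$. Put
\[
\rho_m=T_m\prod_{\phi\in\Phi}\ \prod_{\phi(m)<i\leqslant0}\{x_\phi+i\}.
\]

\begin{lemma}\label{fusion}
A multicurve $\gamma(n,j)$ in \eqref{basis} acts as $\sum_{|m|\leqslant n}\rho_m\lambda_m$ with $\lambda_m\in\tilde L$. For $w\in W$ the coefficient $\lambda_{wn}$ is a unit. Changing $j_e$ from $0$ to $1$ multiplies $\lambda_{wn}$ by $\kappa\,t_e^{\epsilon w_e}$, where $\kappa\in\pm A^{\Z}$ and $\epsilon=\pm1$ do not depend on $w$.
\end{lemma}

\begin{proof}
We use three standard recoupling rules \cite{KL,MV}.

(a) A strand parallel to an edge of color $a$ fuses into the colors $a+1$ and $a-1$, with coefficients $1$ and $-\{a\}/\{a+1\}$.

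(b) On these two summands, a half twist of the strand around the edge acts by signed monomials in $A$ and $A^a$. A full twist acts by $A^{2a}$ and $A^{-2a-4}$, or by their inverses.

(c) An arc joining edges $1$ and $2$ at a vertex, once its ends are fused, forms a triangle. According as the colors $(a_1,a_2)$ change by $(1,1)$, $(1,-1)$ or $(-1,-1)$, the triangle reduces to a vertex with coefficient
\[
1,\qquad \pm\frac{\{\frac12(a_2+a_3-a_1)\}}{\{a_2\}},\qquad
\pm\frac{\{\frac12(a_1+a_2+a_3)+1\}\{\frac12(a_1+a_2-a_3)\}}{\{a_1\}\{a_2\}}.
\]
Thus in (c) each $x_\phi$ changes by at most one, and the coefficient is a unit times the product of the $\{x_\phi\}$ for which $x_\phi$ decreases.

Push the arcs of $\gamma(n,j)$ in each pair of pants to distinct depths in the handlebody, and fuse them into $\Gamma$ starting with the innermost. What remains along an edge $e$ is a braid formed by the edge and $n_e$ strands. By (a), (b) and the skein relation, it acts on the sequences of fusion signs by a matrix over $\tilde L$ which preserves their sum. A constant sequence is killed by turnbacks, so the braid acts on it by a monomial. Raising $j_e$ by one adds one full twist around the edge, together with crossings among the strands. The twist contributes $(A^{-2}t_e^{w_e})^{\pm1}$, and this gives the last assertion.

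An arc $\alpha_{11}$ is a lasso: it consists of two copies of $\alpha_{12}$ which are joined by a cap after the inner one has circled edge $2$ once. Any twisting of the two copies about each other can be moved into the braid on edge $1$. So this arc contributes two steps of type (c), summed over the intermediate colors $b\pm1$ of edge $2$, where $b$ is its current color.

Every term with total shift $m$ therefore describes, for each $\phi$, a walk from $x_\phi$ to $x_\phi+\phi(m)$ with steps $0,\pm1$, and it contains a bracket for each downward step. Hence it lies in $\rho_m\tilde L$.

Now let $m=wn$, so that the fusion signs on each edge are constant. Consider an arc $\alpha_{11}$. Its two steps have shifts $(w_1,1,0)$ and $(w_1,-1,0)$, in either order, and each $\phi$ vanishes on one of these. So its two terms contain the same brackets $\{x_\phi\}$, multiplied by units. If the twist around edge $2$ were omitted, the arc would be a turnback and the two terms would cancel. With the twist, their sum is one of them times a unit multiple of
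\[
A^{2b}-A^{-2b-4}=A^{-2}\{b+1\},
\]
which is a unit. Finally, no $\phi$ takes values of opposite signs on the shifts of two arcs from one triple. This is clear for $w=1$, and $W$ permutes the eight forms at a vertex. All the walks are therefore monotone, and $\lambda_{wn}$ is a unit.
\end{proof}

We return to an arbitrary pair $(\Bbbk,A)$.

\begin{proposition}\label{abelian}
There is a $\Lambda$--graded domain $B=\bigoplus_{m\in\Lambda}b_mL$ containing $S$, with $b_0=1$ and each summand free of rank one, such that:
\begin{enumerate}
\item $t_eb_m=A^{2m_e}b_mt_e$ and $c_e=-t_e-t_e^{-1}$;
\item $b_{m'}b_m\in b_{m+m'}\Delta_{m,m'}L^\times$;
\item multiplication $L\otimes_CS\to B$ is bijective.
\end{enumerate}
Moreover, the units of $S$ are scalars.
\end{proposition}

\begin{proof}
First work over $\Z[A^{\pm1}]$. The meridian $c_e$ acts by $-t_e-t_e^{-1}$. By Lemma \ref{fusion}, the map $\tilde L\otimes_CS\to\bigoplus_m\tilde L\rho_m$ is block triangular in the basis \eqref{basis}. Up to rescaling rows and columns by units, the diagonal block of $n$ is the tensor product, over the edges with $n_e>0$, of the matrices
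\[
\begin{pmatrix}1&1\\ t_e^{\epsilon}&t_e^{-\epsilon}\end{pmatrix}.
\]
These are invertible, so the map is bijective.

The involutions $s_e\mapsto-s_e$ act on $\tilde L\otimes_CS$ through the first factor, with invariants $L\otimes_CS$. They preserve each $\tilde L\rho_m$, since this is the joint eigenspace on which right multiplication by $c_e$ equals left multiplication by $-A^{-2m_e}t_e-A^{2m_e}t_e^{-1}$. Let $b_m$ be the component of degree $m$ of $\gamma(|m|,0)$. It is an invariant generator of $\tilde L\rho_m$, so $L\otimes_CS=\bigoplus_mLb_m$. This space is stable under right multiplication by $S$ and by $L$, so it is a ring $B$.

An interval covered twice in \eqref{constants} is covered downwards exactly once. Hence $\rho_{m'}\rho_m\in\rho_{m+m'}\Delta_{m,m'}\tilde L^\times$. This gives (2) with a unit of $\tilde L$, which is invariant and so is a unit of $L$. Statements (1)--(3) persist after base change to $\Bbbk$. The resulting ring contains $S$, because $S$ is free over $C$. It is a domain, because $\Delta_{m,m'}\neq0$ and $\Lambda$ can be ordered.

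Expand an element of $S\setminus C$ in the basis \eqref{basis}, and take a maximal $n$ that occurs. Since $1$ and $t_e^{\pm1}$ are independent over $\Bbbk[c_e]$, the components of degrees $n$ and $-n$ are both nonzero. Units of $B$ are homogeneous. So the units of $S$ are those of the polynomial ring $C$.
\end{proof}

\begin{corollary}\label{compare}
The left global dimension of $B$ is at most that of $S$.
\end{corollary}

\begin{proof}
As $L$ is flat over $C$, the right $S$--module $B$ is flat. Thus the projective dimension of $B\otimes_SM$ over $B$ is at most that of $M$ over $S$. It suffices to split the multiplication map $B\otimes_SB\to B$ as a map of bimodules, for then every $B$--module $M$ is a summand of $B\otimes_SM$.

Let $W$ act on $L$ by inverting variables. Since each $t_e-t_e^{-1}$ is a unit, $L\otimes_CL\cong\prod_{w\in W}L$. Hence $B\otimes_SB=L\otimes_CB$ is a direct sum of copies $B_w$ of $B$, and $B_1$ maps isomorphically onto $B$. In $B_w$, moving a function from the left of $b_m$ to its right applies $w$ and then a shift $t_e\mapsto A^{2m_e}t_e$. For $w\neq1$ this composite is not a shift. As $L\otimes_CB$ is free over $L$, it follows that $B_1$ is spanned by all the elements past which $L$ moves by a shift. This description shows that $B_1$ is a sub-bimodule.
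\end{proof}

\subsection{A graded hypersurface}

Let $r\geqslant2$, and let $O$ be a regular local ring whose maximal ideal is generated by nonzero elements $u_1,\ldots,u_r$. Grade
\[
P=O[X_1,Y_1,\ldots,X_r,Y_r]/(X_vY_v-u_v\mid 1\leqslant v\leqslant r)
\]
by $\Z^r$, where $\deg X_v=-\deg Y_v$ is the $v$th basis vector. In our application $\dim O=r-1$, so that $P$ has a hypersurface singularity. The ideal $\m=(X,Y)$ is the unique maximal graded ideal. Write $P_\eta$ for the free module with one generator of degree $\eta$. Its component of degree $\eta'$ is
\begin{equation}\label{pieces}
X^{\eta'-\eta}\prod_vu_v^{\max(\eta_v-\eta'_v,\,0)}\,O.
\end{equation}
We call $\sum_v\eta_v$ the {\it level} of $\eta$. Fix an integer $c$ with $1\leqslant c\leqslant r/2$, and let $\mathcal W$ be the set of degrees whose level lies in $[-r+c,-c]$. The next proof uses local cohomology along the components of a nullcone, as is usual in the study of modules of covariants; compare \cite{SVdB}.

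\begin{lemma}\label{window}
There is no complex $0\to F_l\to\cdots\to F_1\to F_0\to0$ of finitely generated graded free $P$--modules, with $l\geqslant1$ and $F_l\neq0$, such that:
\begin{enumerate}
\item the differentials have entries in $\m$;
\item $F_0$ is generated in level $-r+c-1$, and $F_1,\ldots,F_l$ are generated in degrees belonging to $\mathcal W$;
\item the complex is exact in every degree belonging to $\mathcal W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $F$ is such a complex. A homogeneous homology class of level below $\mathcal W$ is killed by a power of $(X)$, and one of level above $\mathcal W$ is killed by a power of $(Y)$. So there is a Mayer--Vietoris triangle
\[
\RG_\m F\longrightarrow\RG_{(X)}F\oplus\RG_{(Y)}F\longrightarrow F.
\]
The Koszul complex resolves $P$ by free $O[X,Y]$--modules generated in degree zero. Hence the cohomology of $\RG_{(X)}P$ has levels at most $-r$, and that of $\RG_{(Y)}P$ has levels at least $r$. For $F$ the corresponding bounds are $-r-c$ and $c-1$. Both middle terms therefore vanish in the degrees of $\mathcal W$, and so does $\RG_\m F$.

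On the other hand, $P$ is a complete intersection whose relations have degree zero, and the degrees of its variables sum to zero. So $P$ has a single nonzero local cohomology module $H$ at $\m$, and the socle of $H$ is nonzero and has degree zero. Up to shift, $\RG_\m F=H\otimes_PF$. By (1) the differential kills the socle of the leftmost term $H\otimes F_l$. This gives nonzero cohomology in a degree belonging to $\mathcal W$, a contradiction.
\end{proof}

\subsection{Skein algebras are not regular}

\begin{theorem}\label{gldim}
For $g\geqslant2$, every field $\Bbbk$ and every $A\in\Bbbk^\times$, the algebra $S$ has infinite global dimension.
\end{theorem}

\begin{proof}
Suppose not. By Corollary \ref{compare}, graded $B$--modules have bounded projective dimension. They are the modules over the category $\mathcal B$ with objects $m\in\Lambda$ and morphisms $\mathcal B(m,m')=b_{m'-m}L$. This category is $L$--linear if we let $t_e$ act at the object $m$ by $A^{-2m_e}t_e$. Thus the modules over any localization $\mathcal B_\p$, for a prime $\p\subset L$, also have bounded projective dimension.

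Let $r=|V|=2g-2$. Orient $\Gamma$, and for each vertex put
\[
\phi_v(m)=\tfrac12\Big(\sum_{e\text{ into }v}m_e-\sum_{e\text{ out of }v}m_e\Big).
\]
Then $\sum_v\phi_v=0$ and $\prod_vz_{\phi_v}=A^{-2r}$. Choose $\xi\in\Z^V$ with $\sum_v\xi_v=-r/2$, and set
\[
u_v=A^{-4\xi_v}z_{\phi_v}-1,\qquad\text{so that}\qquad\prod_v(1+u_v)=1.
\]
The equations $u_v=0$ define a translate of the torus $H_1(\Gamma,\Z)\otimes\mathbb G_m$, which is smooth and irreducible of codimension $r-1$. No $t_e$ is constant on it, because $\Gamma$ has no bridge. Hence the $u_v$ generate a prime $\p$ of $L$, and $O=L_\p$ is as in the previous subsection.

Any form $\phi\neq\pm\phi_v$ at $v$ differs from one of $\pm\phi_v$ in a single sign. Modulo $\p$, the function $z_\phi$ is then a constant multiple of some $t_e^{\pm2}$. So the factors of \eqref{constants} belonging to $\phi$ are units of $O$. To describe the other factors, put $y_v(m)=\xi_v+\phi_v(m)$. The factor for the interval $[y-1,y]$ in the coordinate $y_v$ is $A^{4y}(1+u_v)-1$. It equals $u_v$ if $A^{4y}=1$, and is a unit otherwise.

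Let $N$ be the order of $A^4$. If $N$ is finite, put $\eta_v(m)=\lfloor y_v(m)/N\rfloor$. If $N$ is infinite, put $\eta_v(m)=0$ for $y_v(m)\geqslant0$, and $\eta_v(m)=-1$ otherwise. Up to a unit, $\Delta_{m,m'}$ contains one factor $u_v$ for each unit interval covered twice by the path $\eta_v(0)\to\eta_v(m)\to\eta_v(m+m')$. This is the multiplication rule for the components \eqref{pieces}. The units cause no difficulty. Indeed, over the fraction field of $O$ all morphisms $b_m\colon0\to m$ become invertible, and matching them with the generators in \eqref{pieces} identifies all morphism spaces compatibly with composition. Thus $\mathcal B_\p$ is equivalent to the category whose objects form the set $\mathcal W'=\eta(\Lambda)$ and whose morphisms from $\eta$ to $\eta'$ are the elements of $P$ of degree $\eta'-\eta$.

Next we compute $\mathcal W'$. The lattice $\Lambda$ contains $2\Z^E$ and $\Gamma$ is connected, so $y(m)$ runs over all integer vectors with sum $-r/2$. For finite $N$, a vector $\eta$ occurs precisely when
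\[
0\leqslant-r/2-N\textstyle\sum_v\eta_v\leqslant r(N-1).
\]
So $\mathcal W'=\mathcal W$ with $c=\lceil r/2N\rceil$. In this case let $\eta_0$ be any degree of level $-r+c-1$. For infinite $N$, the set $\mathcal W'$ consists of the nonconstant vectors in the cube $\{-1,0\}^V$. In this case take $c=1$ and $\eta_0=(-1,\ldots,-1)$.

Restricting a graded $P$--module to the degrees in $\mathcal W'$ gives a $\mathcal B_\p$--module. The restrictions of the $P_\eta$ with $\eta\in\mathcal W'$ are the representable projectives. Since $P$ is Noetherian and graded local, the restriction of $P_{\eta_0}$ has a minimal resolution by finite sums of these. By our assumption this resolution is finite. It is the restriction of a complex
\[
0\to F_l\to\cdots\to F_1\to P_{\eta_0}\to0
\]
which satisfies conditions (1) and (2) of Lemma \ref{window} and is exact in the degrees of $\mathcal W'$. For finite $N$ this contradicts the lemma.

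For infinite $N$, all generators of the complex lie in the cube. By \eqref{pieces}, its component in any degree $\eta$ is isomorphic to its component at the nearest point of the cube. If $\eta\in\mathcal W$, then $\eta$ has both a negative and a nonnegative coordinate, so that point lies in $\mathcal W'$. Hence condition (3) holds, and we again contradict the lemma.
\end{proof}

Theorem \ref{gldim} shows that $S$ is never Auslander regular or Calabi--Yau, and is never a noncommutative resolution of its center. Since global dimension does not increase under localization, it also applies to the skein algebra over $\Z[A^{\pm1}]$.

\begin{example}\label{torus}{\rm
The hypothesis $g\geqslant2$ is necessary. The complex skein algebra of the torus is the ring of invariants of an involution of a two-dimensional quantum torus \cite{FG}. If $A$ is not a root of unity, the quantum torus is simple and hereditary, and the involution is outer. The ring of invariants is then Morita equivalent to the skew group ring, so it has global dimension one.}
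\end{example}

\begin{example}{\rm
Let $g=2$, and suppose that $A$ is not a root of unity. Then $O$ is a discrete valuation ring with uniformizer $u=u_1$, and $\mathcal B_\p$ is Morita equivalent to the order
\[
\begin{pmatrix}O&u^2O\\O&O\end{pmatrix}.
\]
The exponent $2$ appears because the two pairs of pants contribute the same zero. A double zero is likewise responsible for the primitive quotient of $U(\mathfrak{sl}_2)$ of infinite global dimension \cite{Staf}. For general $g$, the category $\mathcal B_\p$ is a multiplicative analogue of the description in \cite{MVdB} of weight modules over differential operators on $\mathbb P^{2g-3}$, twisted here by $\mathcal O(1-g)$.}
\end{example}

\section{Noncommutative Gorenstein algebras and face rings}\label{gor-sec}

We now turn to the positive part of Theorem \ref{main}. This section reduces it to the construction of a degeneration whose toric components fit together into a sphere.

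\subsection{Dualizing complexes}

Let $R$ be a Noetherian connected graded algebra with augmentation ideal $\m$. We write $M^*$ for the graded dual of a module and $H(M,z)$ for its Hilbert series. The algebra $R$ has {\it enough normal elements} if every graded prime quotient other than $\Bbbk$ contains a nonzero homogeneous normal element of positive degree. The next statement collects results of \cite{VdB} and \cite[Sections 5 and 6]{YZ}.

\begin{theorem}[Van den Bergh, Yekutieli--Zhang]\label{yz}
Suppose that $R$ has enough normal elements.
\begin{enumerate}
\item The complex $D=\RG_\m(R)^*$ is a balanced Auslander dualizing complex. For a nonzero finitely generated graded module $M$ one has $\mathrm{R}\Hom_R(M,D)\cong\RG_\m(M)^*$, and $\GK M$ is the largest $i$ with $H^i_\m(M)\neq0$.
\item If $R=\bigoplus_iF_iS\,\hbar^i$ is the Rees algebra of a filtered algebra $S$, then setting $\hbar=1$ in $D[-1]$ gives the rigid dualizing complex $D_S$ of $S$. It satisfies the Auslander condition, and for a nonzero finitely generated $S$--module $M$ the least $i$ with $\Ext^i_S(M,D_S)\neq0$ is $-\GK M$.
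\end{enumerate}
\end{theorem}

\subsection{Twisted face rings}

By a {\it cone complex} $\mathcal M$ we mean a finite collection of pointed rational polyhedral cones, glued along faces by lattice-preserving isomorphisms, in which any two cones meet in a common face. Two lattice points in a common cone then have a well-defined sum.

\begin{definition}
A twisted face ring of $\mathcal M$ is an algebra $G$ with a basis $x_\alpha$ indexed by the lattice points of $\mathcal M$, such that $x_\alpha x_\beta\in\Bbbk^\times x_{\alpha+\beta}$ if $\alpha$ and $\beta$ lie in a common cone, and $x_\alpha x_\beta=0$ otherwise.
\end{definition}

We grade $G$ by a function which is linear on each cone and takes positive integer values on nonzero lattice points. By Gordan's lemma, finitely many of the $x_\alpha$ generate $G$. Any two of them commute up to a nonzero scalar. So $G$ is a quotient of a skew polynomial ring; in particular it is Noetherian and finitely presented, and has enough normal elements. The following is a twisted form of a familiar computation for face rings.

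\begin{proposition}\label{sphere}
If $\mathcal M$ is homeomorphic to $\R^d$, then $H^i_\m(G)=0$ for $i\neq d$, and $H^d_\m(G)^*$ has the same Hilbert series as $G$.
\end{proposition}

\begin{proof}
For a cone $\sigma$, the $x_\alpha$ with $\alpha\notin\sigma$ span an ideal. The quotient $G_\sigma$ is a cocycle twist of a normal affine semigroup algebra, and twisting does not change local cohomology as a graded vector space \cite{RZ}. By the theorems of Hochster, Danilov and Stanley \cite[Theorem 6.3.5]{BH}, the local cohomology of $G_\sigma$ is concentrated in degree $\dim\sigma$. Its dual has a basis indexed by the lattice points in the relative interior of $\sigma$.

Orient $\mathcal M$. The quotient maps, taken with incidence signs, give a complex
\[
0\to G\to\bigoplus_{\dim\sigma=d}G_\sigma\to\bigoplus_{\dim\sigma=d-1}G_\sigma\to\cdots\to\Bbbk\to0.
\]
After omitting $G$, the part belonging to a lattice point $\alpha$ computes the local homology of $\mathcal M$ at $\alpha$. That homology is one-dimensional and is generated by the orientation class. Hence the complex is exact.

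The term in position $i$ of this resolution of $G$ has local cohomology only in degree $d-i$. So all terms contribute to $H^d_\m(G)$ and to no other group. Finally, each lattice point lies in the relative interior of exactly one cone, which gives the Hilbert series.
\end{proof}

\subsection{Lifting to a filtered domain}

Stanley's criterion \cite{St} requires a domain, and $G$ is not one. We therefore apply his argument to the Rees algebra. A noncommutative version of the criterion was given by J{\o}rgensen and Zhang \cite{JZ}.

\begin{proposition}\label{lift}
Let $S$ be a domain with a $\Z_{\geqslant0}$--filtration whose associated graded algebra $G$ is a twisted face ring of a cone complex homeomorphic to $\R^d$. Then $S$ is Auslander--Gorenstein and Cohen--Macaulay, and its rigid dualizing complex is $S^\nu[d]$ for some automorphism $\nu$.
\end{proposition}

\begin{proof}
The Rees algebra $R$ is a Noetherian connected graded domain with $R/\hbar R=G$. It has enough normal elements, since a prime quotient either contains the nonzero central element $\hbar$ or is a quotient of $G$.

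By Proposition \ref{sphere}, multiplication by $\hbar$ is injective on $H^i_\m(R)$ for $i\neq d+1$. It is also locally nilpotent, so these groups vanish. For $\omega=H^{d+1}_\m(R)^*$ we obtain an exact sequence
\[
0\to\omega\to\omega(1)\to H^d_\m(G)^*\to0,
\]
and hence
\begin{equation}\label{hilbert}
H(\omega,z)=\frac{z\,H(G,z)}{1-z}=z\,H(R,z).
\end{equation}

Let $\theta$ be a nonzero element of $\omega$ of degree one. As $\Hom_R(R\theta,\omega)\neq0$, Theorem \ref{yz} gives $\GK R\theta=d+1=\GK R$. A proper cyclic quotient of a domain of finite Gelfand--Kirillov dimension has smaller dimension. Thus $R\theta$ is free, and \eqref{hilbert} shows that $R\theta=\omega$. In the same way $\theta R=\omega$. So $\omega\cong R^\nu(-1)$ for a graded automorphism $\nu$ fixing $\hbar$. All the assertions now follow from Theorem \ref{yz}(2).
\end{proof}

\section{A degeneration of the skein algebra}\label{deg-sec}

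Degenerations of $S$ by Dehn--Thurston coordinates are used in \cite{PS2,FKL,BKL}. Proposition \ref{lift} calls for one which is finitely generated and remembers how the coordinate charts are glued. We obtain it by filtering with convex piecewise linear functions, as is done for Coulomb branches in \cite{BFN}.

\subsection{The cone complex}

For $(n,j)\in\R_{\geqslant0}^E\times\R^E$ define
\begin{align*}
h(n)&=\sum_{e\in E}n_e+\sum_{v\in V}\max(n_1+n_2+n_3,\ 2n_1,\ 2n_2,\ 2n_3),\\
h'(n,j)&=\sum_{e\in E}\max(j_e,\ n_e,\ -j_e),
\end{align*}
where $1,2,3$ denote the edges at $v$. Both functions are convex, and $h$ is strictly increasing in each coordinate. The four domains of linearity at a vertex are spanned by the boundary vectors of the four triples of arcs. Therefore $h(n+n')=h(n)+h(n')$ if and only if $n$ and $n'$ are compatible.

Subdivide $\R_{\geqslant0}^E\times\R^E$ into the common domains of linearity of $h$ and $h'$, with the lattice $\Lambda\times\Z^E$. Let $\mathcal M$ be the quotient obtained by identifying $j_e$ with $-j_e$ whenever $n_e=0$.

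For each edge, the half-plane with coordinates $(n_e,j_e)$ is divided into three sectors. Gluing its two boundary rays turns it into a plane in which any two of the sectors share exactly one ray. It follows that $\mathcal M$ is a cone complex homeomorphic to $\R^{2|E|}=\R^{6g-6}$. Its lattice points are the multicurves.

\subsection{The filtration}

\begin{proposition}\label{degeneration}
The algebra $S$ has a $\Z_{\geqslant0}$--filtration whose associated graded algebra is a twisted face ring of $\mathcal M$.
\end{proposition}

\begin{proof}
Give $\gamma(n,j)$ the degree $(h(n),h'(n,j))\in\Z_{\geqslant0}^2$, and order degrees lexicographically. We claim that for multicurves $\alpha$ and $\beta$, modulo terms of degree less than $\deg\alpha+\deg\beta$,
\begin{equation}\label{leading}
\alpha\beta\equiv
\begin{cases}
A^{i}\,(\alpha+\beta)\text{ for some }i\in\Z&\text{if $\alpha,\beta$ lie in a common cone,}\\
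0&\text{otherwise.}
\end{cases}
\end{equation}
Here $\alpha+\beta$ denotes the sum in $\mathcal M$.

Let $\alpha=\gamma(n,j)$ and $\beta=\gamma(n',j')$. By Lemma \ref{product}, every term has $h(n'')\leqslant h(n)+h(n')$, and equality forces $n''=n+n'$ with $n,n'$ compatible. For such terms we examine $h'$ one edge at a time. In case (1) of Lemma \ref{product} the coordinates add, and $\max(|j_e|,n_e)$ is additive exactly when the two points lie in a common sector. In case (2), suppose that $n_e>0$ and that we multiply by $k>0$ copies of $c_e$. The resulting twists are $j_e+i$ with $|i|\leqslant k$, and
\[
\max(|j_e+i|,n_e)\leqslant\max(|j_e|,n_e)+k.
\]
Equality holds exactly when $|j_e|\geqslant n_e$ and $i=k\,\mathrm{sgn}(j_e)$. This says that the two points lie in a common sector and that the term is their sum. Its coefficient is a power of $A$. This proves \eqref{leading}, so the algebra $G$ associated with the lexicographic filtration is a twisted face ring of $\mathcal M$.

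It remains to pass to a filtration by integers, for which we use a standard re-filtering argument (compare \cite{BGL}). Choose finitely many multicurves whose classes generate $G$, and finitely many homogeneous defining relations among these classes. The order on $\Z^2_{\geqslant0}$ is a well-order, so every multicurve is a combination of words in the generators of no greater degree. In $S$, each defining relation therefore equals a combination of words of strictly smaller degree. Choose a positive integer $K$ so large that these finitely many inequalities remain strict for the weight $Kh+h'$, and filter $S$ by the weight of words.

The defining relations hold in the new associated graded algebra, so it is a quotient of $G$. For each multicurve choose a word representing a nonzero multiple of its class in $G$. These words have distinct leading terms, so they are linearly independent in $S$. Comparing the dimensions of the filtered pieces shows that the quotient map is an isomorphism.
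\end{proof}

\section{Skein algebras are Auslander--Gorenstein}\label{proof-sec}

The algebra $S$ is a domain by Proposition \ref{abelian}. By Propositions \ref{degeneration} and \ref{lift}, it is Auslander--Gorenstein and Cohen--Macaulay, with rigid dualizing complex $S^\nu[6g-6]$. Only the automorphism $\nu$ is left to determine.

\begin{lemma}\label{nakayama}
The Nakayama automorphism $\nu$ is the identity.
\end{lemma}

\begin{proof}
The rigid dualizing complex is unique up to isomorphism \cite{VdB}, so $\nu$ commutes with every automorphism of $S$ up to an inner one. The units of $S$ are scalars. Hence $\nu$ commutes with the mapping class group.

Let $\gamma$ be a nonseparating curve. The Dehn twist about any curve $\beta$ disjoint from $\gamma$ fixes $\nu(\gamma)$, and so permutes the finitely many multicurves occurring in it. A multicurve which meets $\beta$ essentially has an infinite orbit under this twist. So the multicurves in $\nu(\gamma)$ are disjoint from every such $\beta$, and must consist of parallel copies of $\gamma$. The same holds for $\nu^{-1}$. Thus $\nu$ restricts to an automorphism of $\Bbbk[\gamma]$, say $\nu(\gamma)=\lambda\gamma+\mu$ with $\lambda\neq0$. The scalars are the same for all nonseparating curves, since these form one orbit.

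If $\alpha$ and $\beta$ meet once, then $\alpha\beta=A\gamma+A^{-1}\gamma'$, where the four curves are distinct and nonseparating. Applying $\nu$ gives $\lambda^2=\lambda$ and $\lambda\mu=0$. Hence $\nu$ fixes every nonseparating curve.

Now let $\gamma$ be separating. On each side of $\gamma$ choose a pair of pants bounded by $\gamma$ and two nonseparating curves, which may be isotopic. Their union is a four-holed sphere. In it choose a curve $\beta$ meeting $\gamma$ twice. Then $\beta$ is nonseparating, as is every component of each of the four smoothings of $\gamma\beta$. So $\nu(\gamma)\beta=\gamma\beta$, and $\nu(\gamma)=\gamma$ because $S$ is a domain. Simple closed curves generate $S$, so $\nu$ is the identity.
\end{proof}

Together with Theorem \ref{gldim}, this completes the proof of Theorem \ref{main}.

When $\Bbbk=\C$ and $A$ is a root of unity, $S$ is a finite module over its finitely generated center \cite{FKL}. So the next statement applies to every Noether normalization of that center.

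\begin{corollary}\label{frob}
Suppose that $S$ is a finite module over a central polynomial subalgebra $Z$. Then $S$ is a free $Z$--module. Moreover, there is a $Z$--linear map $\tau\colon S\to Z$ such that the pairing $(x,y)\mapsto\tau(xy)$ is symmetric and perfect. In particular, $S/\mathfrak nS$ is a symmetric algebra for every maximal ideal $\mathfrak n\subset Z$.
\end{corollary}

\begin{proof}
The ring $Z$ has dimension $d=6g-6$, and the rigid dualizing complex of the finite $Z$--algebra $S$ is $\mathrm R\Hom_Z(S,Z)[d]$; see \cite[Section 5]{Ye}. By Theorem \ref{main} it is also $S[d]$. So $\Ext^i_Z(S,Z)=0$ for $i>0$. As $Z$ is regular, $S$ is projective over $Z$, and it is free by the Quillen--Suslin theorem. We also obtain an isomorphism of bimodules $S\cong\Hom_Z(S,Z)$, and we take $\tau$ to be the image of $1$.
\end{proof}

Skein algebras are defined for other structure groups as well, and we expect them to behave in the same way.

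\begin{conjecture}
For every simple, simply connected complex group and generic quantum parameter, the skein algebra of a closed surface of genus at least two is Auslander--Gorenstein of infinite global dimension.
\end{conjecture}

\begin{remark}{\rm
Theorem \ref{main} proves the case of $\SL_2$ only. Both halves of the proof use the Dehn--Thurston basis, and the first half also uses that a triple tensor product of irreducible $\SL_2$--modules has at most one invariant up to scale.}
\end{remark}

\begin{thebibliography}{MVdB}

\bibitem[AF]{AF} N. Abdiel and C. Frohman, {\it The localized skein algebra is Frobenius}, Algebr. Geom. Topol. 17 (2017).

\bibitem[AS]{AS} D. Allegretti and P. Shan, {\it Skein algebras and quantized Coulomb branches}, preprint, 2024.

\bibitem[AFF]{AFF} A. Ayilliath-Kutteri, M. Farajzadeh-Tehrani and C. Frohman, {\it The geometric P=W conjecture and Thurston's compactification}, preprint, 2025.

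\bibitem[BKL]{BKL} W. Bloomquist, H. Karuo and T. L\^e, {\it Degenerations of skein algebras and quantum traces}, preprint, 2023.

\bibitem[BFN]{BFN} A. Braverman, M. Finkelberg and H. Nakajima, {\it Towards a mathematical definition of Coulomb branches of $3$-dimensional $\mathcal N=4$ gauge theories, II}, Adv. Theor. Math. Phys. 22 (2018).

\bibitem[BH]{BH} W. Bruns and J. Herzog, {\it Cohen--Macaulay rings}, Cambridge University Press, 1993.

\bibitem[BGL]{BGL} J. Bueso, J. G\'omez-Torrecillas and F. Lobillo, {\it Re-filtering and exactness of the Gelfand--Kirillov dimension}, Bull. Sci. Math. 125 (2001).

\bibitem[Bu]{Bu} D. Bullock, {\it Rings of $\SL_2(\C)$-characters and the Kauffman bracket skein module}, Comment. Math. Helv. 72 (1997).

\bibitem[DS]{DS} R. Detcherry and R. Santharoubane, {\it An embedding of skein algebras of surfaces into localized quantum tori from Dehn--Thurston coordinates}, Geom. Topol. 29 (2025).

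\bibitem[FG]{FG} C. Frohman and R. Gelca, {\it Skein modules and the noncommutative torus}, Trans. Amer. Math. Soc. 352 (2000).

\bibitem[FKL1]{FKL} C. Frohman, J. Kania-Bartoszynska and T. L\^e, {\it Unicity for representations of the Kauffman bracket skein algebra}, Invent. Math. 215 (2019).

\bibitem[FKL2]{FKL2} C. Frohman, J. Kania-Bartoszynska and T. L\^e, {\it Dimension and trace of the Kauffman bracket skein algebra}, arXiv:1902.02002.

\bibitem[GJS]{GJS} I. Ganev, D. Jordan and P. Safronov, {\it The quantum Frobenius for character varieties and multiplicative quiver varieties}, J. Eur. Math. Soc. 27 (2025).

\bibitem[JZ]{JZ} P. J{\o}rgensen and J. Zhang, {\it Gourmet's guide to Gorensteinness}, Adv. Math. 151 (2000).

\bibitem[KK]{KK} H. Karuo and J. Korinman, {\it Azumaya loci of skein algebras}, arXiv:2211.13700.

\bibitem[KL]{KL} L. Kauffman and S. Lins, {\it Temperley--Lieb recoupling theory and invariants of $3$-manifolds}, Ann. of Math. Stud. 134, 1994.

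\bibitem[LM]{LM} S. Lawton and C. Manon, {\it Character varieties of free groups are Gorenstein but not always factorial}, J. Algebra 456 (2016).

\bibitem[MP]{MP} J. March\'e and T. Paul, {\it Toeplitz operators in TQFT via skein theory}, Trans. Amer. Math. Soc. 367 (2015).

\bibitem[MV]{MV} G. Masbaum and P. Vogel, {\it $3$-valent graphs and the Kauffman bracket}, Pacific J. Math. 164 (1994).

\bibitem[MVdB]{MVdB} I. Musson and M. Van den Bergh, {\it Invariants under tori of rings of differential operators and related topics}, Mem. Amer. Math. Soc. 136 (1998).

\bibitem[PH]{PH} R. Penner and J. Harer, {\it Combinatorics of train tracks}, Ann. of Math. Stud. 125, 1992.

\bibitem[PS1]{PS1} J. Przytycki and A. Sikora, {\it On skein algebras and $\SL_2(\C)$-character varieties}, Topology 39 (2000).

\bibitem[PS2]{PS2} J. Przytycki and A. Sikora, {\it Skein algebras of surfaces}, Trans. Amer. Math. Soc. 371 (2019).

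\bibitem[RZ]{RZ} L. Rigal and P. Zadunaisky, {\it Twisted semigroup algebras}, Algebr. Represent. Theory 18 (2015).

\bibitem[SVdB]{SVdB} \v S. \v Spenko and M. Van den Bergh, {\it Non-commutative resolutions of quotient singularities for reductive groups}, Invent. Math. 210 (2017).

\bibitem[Staf]{Staf} J. T. Stafford, {\it Homological properties of the enveloping algebra $U(\mathfrak{sl}_2)$}, Math. Proc. Cambridge Philos. Soc. 91 (1982).

\bibitem[Stan]{St} R. Stanley, {\it Hilbert functions of graded algebras}, Adv. Math. 28 (1978).

\bibitem[Su]{Su} T. Su, {\it Log Calabi--Yau compactifications of relative character varieties}, arXiv:2611.39056.

\bibitem[VdB]{VdB} M. Van den Bergh, {\it Existence theorems for dualizing complexes over non-commutative graded and filtered rings}, J. Algebra 195 (1997).

\bibitem[Wh]{Wh} J. P. Whang, {\it Global geometry on moduli of local systems for surfaces with boundary}, Compos. Math. 156 (2020).

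\bibitem[Ye]{Ye} A. Yekutieli, {\it Dualizing complexes, Morita equivalence and the derived Picard group of a ring}, J. London Math. Soc. 60 (1999).

\bibitem[YZ]{YZ} A. Yekutieli and J. Zhang, {\it Rings with Auslander dualizing complexes}, J. Algebra 213 (1999).

\end{thebibliography}

\end{document}
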